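\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\qb}{{\bar q}}
\newcommand{\br}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\Large\bf The quantum superalgebra $U_q[osp(1/2n)]$: a short proof of
the para-Bose presentation and the exceptional case $q^2=-1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\noindent
{\bf Abstract}:
The quantum superalgebra $U_q[osp(1/2n)]$ can be presented either by
Chevalley generators or by deformed para-Bose operators obeying triple
relations. We give a short, self-contained proof of this theorem.
The two sets of relations are compared in one algebra by a single
induction on $n$, whose steps are all reversible, so that no separate
proof of the converse is needed. The main tool is a cancellation rule for
$q$-commutators with a para-Bose operator. The proof covers all $q$ with
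$q^4\ne1$, roots of unity included. Finally, we show that for $q^2=-1$
the theorem holds only if $n\le2$, and we give the relations that have to
be added when $n\ge3$.

\section{Introduction}

It has long been known that $n$ pairs of para-Bose operators~\cite{Green}
generate the Lie superalgebra $osp(1/2n)$~\cite{Ganchev}. The quantum
counterpart of this fact goes back to Palev~\cite{Palev93} and
Hadjiivanov~\cite{Hadji}: the Cartan-Kac and Serre relations of
$U_q[osp(1/2n)]$ can be exchanged for relations among deformed para-Bose
operators and Cartan elements, together called pre-oscillator operators.
We are concerned with the form of this theorem stated as Proposition~2 by
Palev and Van der Jeugt~\cite{PV}, on which their study of Cartan-Weyl
bases and Fock representations is built. Aneva and Popov~\cite{Aneva}
later took the isomorphism as known and described its Hopf structure.

The most detailed proofs available to us are those of Palev, sketched for
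$U_q[so(2n+1)]$ in Ref.~\cite{Palev94} and written out for
$U_q[osp(2n+1/2m)]$ in Ref.~\cite{Palev98}. They treat the two
implications separately. One first derives, from the Chevalley relations,
``mixed'' relations between the two kinds of generators, and from these
the triple relations. One then starts afresh from the triple relations and
verifies each family of Cartan-Kac and Serre relations, distinguishing
cases according to the positions of the indices.

In the present paper the second verification disappears. When one node is
added to the Dynkin diagram, the new relations of the two presentations
fall into four pairs, and the members of each pair are equivalent. For the
first pair this holds because two subalgebras coincide. For the other
three, the relations are linked by an identity that can be read in both
directions. In particular the cubic Serre relations are never computed
from the triple relations: bracketing them with one para-Bose operator
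gives mixed relations, and this bracket can be cancelled.

Several ingredients are taken from Palev's work, and are proved again
here. These are the mixed relations~(\ref{mixed}), the
identity~(\ref{id}), and the calculation behind~(\ref{last}), all of which
have their counterparts in Refs.~\cite{Palev94,Palev98}. He also uses a
cancellation argument like our Proposition~\ref{cancel} to obtain the
inversion formulae and, at one point of Ref.~\cite{Palev98}, an additional
Serre relation at an isotropic node. What we add is the reversible
induction, in which this argument does the work of the converse.

No restriction on $q$ is stated in Proposition~2 of Ref.~\cite{PV}, and
Ref.~\cite{Palev93} excludes only $q=0$ and $q^2=1$. We state the theorem
in Section~2 and prove it in Section~3 for all these $q$, apart from
$q^2=-1$ with $n\ge3$. Section~4, which is not needed for the proof, shows
that in this remaining case the statement is false, and corrects it.

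\section{The quantum superalgebra $U_q[osp(1/2n)]$ and its
pre-oscillator operators}

Throughout, $q$ is a nonzero complex number with $q^2\ne1$, and
$\qb=q^{-1}$. We write $[u,v]_t=uv-tvu$, $[u,v]=[u,v]_1$,
$\{u,v\}=uv+vu$, and
\begin{gather*}
[m]=\frac{q^m-q^{-m}}{q-\qb},\qquad \br{K}=\frac{K-K^{-1}}{q-\qb},\\
S(u,v)=[u,[u,v]_{\qb}]_q=u^2v-[2]\,uvu+vu^2 .
\end{gather*}
Let $(\alpha_{ij})$ be the symmetric $n\times n$ matrix whose nonzero
entries are $\alpha_{nn}=1$ and, for $i<n$, $\alpha_{ii}=2$ and
$\alpha_{i,i+1}=\alpha_{i+1,i}=-1$. The superalgebra
$U_q=U_q[osp(1/2n)]$ has generators $k_i^{\pm1},e_i,f_i$ ($1\le i\le n$),
of which only $e_n$ and $f_n$ are odd. The $k_i$ are invertible and
commute with each other, and
\begin{gather}
k_ie_j=q^{\alpha_{ij}}e_jk_i,\qquad k_if_j=q^{-\alpha_{ij}}f_jk_i,
\label{wt}\\
[e_i,f_j]=\delta_{ij}\br{k_i}\quad((i,j)\ne(n,n)),\qquad
\{e_n,f_n\}=\br{k_n},
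\label{CK}\\
[e_i,e_j]=0\quad(|i-j|>1),\qquad S(e_i,e_j)=0\quad(|i-j|=1,\ i<n),
\label{Serre}\\
e_n^3e_{n-1}+(1-q-\qb)(e_n^2e_{n-1}e_n+e_ne_{n-1}e_n^2)+e_{n-1}e_n^3=0 .
\label{quartic}
\end{gather}
The Serre relations (\ref{Serre})-(\ref{quartic}) are also imposed on the
$f_i$. For $n=1$ there are no Serre relations.

The pre-oscillator operators are $L_i=k_ik_{i+1}\cdots k_n$,
$A_i^-=-\sqrt2\,a_i$ and $A_i^+=\sqrt2\,b_i$, where
\begin{equation}
a_n=e_n,\quad b_n=f_n,\qquad
a_i=[e_i,a_{i+1}]_{\qb},\quad b_i=[b_{i+1},f_i]_q\quad(i<n).
\label{def}
\end{equation}
Let $P_q$ be the abstract superalgebra generated by commuting invertible
even elements $L_i$ and odd elements $A_i^\pm$, with the relations
\begin{equation}
\begin{gathered}
L_iA_j^\pm=q^{\mp\delta_{ij}}A_j^\pm L_i,\qquad
\{A_i^-,A_i^+\}=-2\br{L_i},\\
[\{A_i^{-\xi},A_{i\pm1}^\xi\},A_j^{-\xi}]_{q^{\pm\delta_{ij}}}
=-2\xi\,\delta_{j,i\pm1}L_j^{\pm\xi}A_i^{-\xi},\\
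[\{A_{n-1}^\xi,A_n^\xi\},A_n^\xi]_q=0,
\end{gathered}
\label{pre}
\end{equation}
where $\xi=\pm$ and all indices lie between $1$ and $n$. In $P_q$ too we
put $a_i=-A_i^-/\sqrt2$ and $b_i=A_i^+/\sqrt2$. The result to be proved is
the following.

\begin{prop}\label{main}
Suppose that $q^2\ne-1$ or $n\le2$. Then the definitions above give an
isomorphism $P_q\to U_q$. Its inverse is given by $k_n=L_n$, $e_n=a_n$,
$f_n=b_n$ and, for $i<n$,
\begin{equation}
k_i=L_iL_{i+1}^{-1},\qquad
e_i=L_{i+1}^{-1}\{a_i,b_{i+1}\},\qquad
f_i=\qb\,L_{i+1}\{b_i,a_{i+1}\}.
\label{inv}
\end{equation}
\end{prop}

\section{Equivalence of the Chevalley and the pre-oscillator relations}

Let $F$ be the algebra generated by the commuting invertible $k_i$ and the
$e_i,f_i$, subject only to~(\ref{wt}). The elements $L_i,a_i,b_i$ are
already defined in $F$. In terms of the $L_i$, (\ref{wt}) says that
$L_ie_j=q^{\delta_{ij}-\delta_{i,j+1}}e_jL_i$, with the opposite exponent
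for $f_j$. Hence $L_ia_j=q^{\delta_{ij}}a_jL_i$ and
$L_ib_j=q^{-\delta_{ij}}b_jL_i$.

The algebra $F$ has an automorphism $\omega$ given by
\[
L_i\mapsto L_i^{-1},\qquad e_n\mapsto f_n,\quad f_n\mapsto-e_n,\qquad
e_i\mapsto-qf_i,\quad f_i\mapsto-\qb e_i\quad(i<n).
\]
By~(\ref{def}), $\omega(a_i)=b_i$ and $\omega(b_i)=-a_i$. We call the
image of a relation under $\omega$ its {\em mirror image}. The defining
relations of $U_q$ are closed under this operation, and every set of
relations imposed below is understood to include its mirror images. Thus
only one of two mirror relations ever has to be proved.

Moving $K^{\pm1}$ to the left, one finds for any invertible $K$ that
\begin{equation}
Ku=q^{-m}uK\quad\Longrightarrow\quad[u,\br K]_{q^{-m}}=[m]\,Ku .
\label{basic}
\end{equation}
This gives the cancellation rule, valid in any quotient of $F$.

\begin{prop}\label{cancel}
Suppose that $\{a_j,b_j\}=\br{L_j}$, that $u$ commutes with $b_j$, and
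that $L_ju=q^{-m}uL_j$. Then
\[
\{[u,a_j]_{q^{-m}},b_j\}=[m]\,L_ju .
\]
In particular, if $[m]\ne0$, then $[u,a_j]_{q^{-m}}=0$ if and only if
$u=0$.
\end{prop}

Indeed, since $u$ commutes with $b_j$, the left side equals
$[u,\{a_j,b_j\}]_{q^{-m}}$, and (\ref{basic}) applies. The case $u=e_i$,
$j=i+1$, $m=1$ and its mirror image show that
\begin{equation}
\{a_{i+1},b_{i+1}\}=\br{L_{i+1}}\ \mbox{ and }\ [e_i,b_{i+1}]=0
\ \mbox{ imply (\ref{inv}) for this $i$.}
\label{cor}
\end{equation}

Next we rewrite~(\ref{pre}) inside $F$. The {\em mixed relations} are
($i<n$, $j\le n$)
\begin{equation}
\{a_j,b_j\}=\br{L_j},\qquad
[e_i,a_j]_{q^{\delta_{ij}}}=0\ \ (j\ne i+1),\qquad
[e_i,b_j]=-\delta_{ij}k_ib_{i+1}.
\label{mixed}
\end{equation}

\begin{prop}\label{rewrite}
The formulae (\ref{def}) and (\ref{inv}) identify $P_q$ with the quotient
of $F$ by (\ref{mixed}) and~(\ref{quartic}).
\end{prop}

To see this, put $X_i=\{a_i,b_{i+1}\}$. The second line of~(\ref{pre})
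consists of
\begin{equation}
[X_i,a_j]_{q^{\delta_{ij}}}=\delta_{j,i+1}L_{i+1}a_i,\qquad
[X_i,b_j]_{q^{-\delta_{i+1,j}}}=-\delta_{ij}L_ib_{i+1},
\label{X}
\end{equation}
and their images under $L_i\mapsto L_i^{-1}$, $a_i\mapsto b_i$,
$b_i\mapsto-a_i$. If $X_i=L_{i+1}e_i$, the left sides of~(\ref{X}) are
$L_{i+1}[e_i,a_j]_{q^{\delta_{ij}-\delta_{i+1,j}}}$ and
$L_{i+1}[e_i,b_j]$. Then (\ref{X}) amounts to the recursion
$a_i=[e_i,a_{i+1}]_{\qb}$ together with the last two relations
of~(\ref{mixed}). Moreover, inserting $a_n=e_n$ and
$a_{n-1}=[e_{n-1},e_n]_{\qb}$ into $[\{a_{n-1},a_n\},a_n]_q$ gives exactly
the left side of~(\ref{quartic}).

Now $X_i=L_{i+1}e_i$ holds in the quotient of $F$, by~(\ref{cor}), so the
relations~(\ref{pre}) hold there. In $P_q$ it holds by the
definition~(\ref{inv}), so the elements~(\ref{inv}), which clearly obey
(\ref{wt}), satisfy (\ref{def}), (\ref{mixed}), (\ref{quartic}) and their
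mirror images. The two resulting homomorphisms are mutually inverse on
generators. This proves Proposition~\ref{rewrite}.

Since (\ref{quartic}) is now common to both presentations,
Proposition~\ref{main} is a consequence of the next statement.

\begin{prop}\label{equiv}
If $q^2\ne-1$ or $n\le2$, the relations (\ref{CK})-(\ref{Serre}) and the
mixed relations (\ref{mixed}) generate the same ideal of $F$.
\end{prop}

The proof is by induction on $n$. For $n=1$ both sets reduce to
$\{e_1,f_1\}=\br{k_1}$. Let $n\ge2$, and work in the quotient of $F$ by
either of the two sets. By induction, applied to the generators with
indices $2,\ldots,n$, all relations of {\em both} sets hold that do not
involve the index~1. By~(\ref{cor}), so does (\ref{inv}) for $i\ge2$.

Write $e=e_1$, $f=f_1$, $k=k_1$. Up to mirror images, the relations
involving the index 1 are those of the table
\begin{center}
\renewcommand{\arraystretch}{1.25}
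\begin{tabular}{c|l|l}
 & Chevalley & mixed\\ \hline
(a) & $[e,e_j]=0\quad(j\ge3)$ & $[e,a_j]=0\quad(j\ge3)$\\
    & $[e,f_j]=0\quad(j\ge2)$ & $[e,b_j]=0\quad(j\ge2)$\\ \hline
(b) & $S(e,e_2)=0$ & $[e,a_1]_q=0$\\ \hline
(c) & $S(e_2,e)=0$ & $[e_2,a_1]=0$\\ \hline
(d) & $[e,f]=\br k$ & $[e,b_1]=-kb_2,\quad\{a_1,b_1\}=\br{L_1}$
\end{tabular}
\end{center}
in which row (c) is absent for $n=2$, together with the mixed relations
\begin{equation}
[e_i,a_1]=0\quad(3\le i<n),\qquad[e_i,b_1]=0\quad(2\le i<n).
\label{rest}
\end{equation}
One column of the table holds by assumption. We show that the two entries
of each row are equivalent, and that (\ref{rest}) follows from row~(a).

\medskip\noindent
{\em Row} (a). The element $e$ commutes with $L_j^{\pm1}$ for $j\ge3$. By
(\ref{def}) and (\ref{inv}), these $L_j^{\pm1}$ generate the same
subalgebra with $e_3,\ldots,e_n,f_2,\ldots,f_n$ as they do with
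$a_3,\ldots,a_n,b_2,\ldots,b_n$. Each entry says that $e$ commutes with
this subalgebra.

From now on both entries of (a), and their mirror images, may be used. For
$3\le i<n$, $e_i$ commutes with $e$ and $a_2$, hence with $a_1$. For
$2\le i<n$, $e_i$ commutes with $f$, and since $k_2f=qfk_2$,
\[
[e_i,b_1]=[[e_i,b_2],f]_q=-\delta_{i2}[k_2b_3,f]_q
=-\delta_{i2}k_2[b_3,f]=0 .
\]
This proves~(\ref{rest}).

\medskip\noindent
{\em Row} (b). By definition $[e,a_1]_q=S(e,a_2)$, which settles $n=2$.
For $n\ge3$, $e$ commutes with $a_3$, so that
\[
[e,a_1]_q=[S(e,e_2),a_3]_{\qb}.
\]
Both $e$ and $e_2$ commute with $b_3$. Hence Proposition~\ref{cancel}
applies to $u=S(e,e_2)$, with $j=3$ and $m=1$.

\medskip\noindent
{\em Row} (c). Whenever $xz=zx$, one has
\begin{equation}
[2]\,[y,[x,[y,z]_{\qb}]_{\qb}]
=[x,S(y,z)]_{\qb^2}-[S(y,x),z]_{\qb^2},
\label{id}
\end{equation}
since both sides expand to
\[
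[2]\bigl(yxyz-xyzy+\qb\,(xzy^2-y^2xz)+\qb^2(yzyx-zyxy)\bigr).
\]
Take $x=e$, $y=e_2$, $z=a_3$. As $S(e_2,a_3)=[e_2,a_2]_q=0$, this gives
\[
[2]\,[e_2,a_1]=-[S(e_2,e),a_3]_{\qb^2}.
\]
Here $[2]\ne0$, and Proposition~\ref{cancel} applies to $u=S(e_2,e)$, with
$j=3$ and $m=2$.

\medskip\noindent
{\em Row} (d). Put $u=[e,f]-\br k$. Since $e$ commutes with $b_2$ and
$kb_2=qb_2k$, (\ref{basic}) gives
\[
[e,b_1]=[b_2,[e,f]]_q=[b_2,u]_q-kb_2 .
\]
So $[e,b_1]=-kb_2$ follows from either entry of the row. By~(\ref{cor}) we
also have $\{a_2,b_1\}=fL_2^{-1}$. Expanding $a_1=[e,a_2]_{\qb}$, and
using $L_2^{-1}e=qeL_2^{-1}$ and $ka_2=\qb a_2k$, we obtain
\begin{align}
\{a_1,b_1\}&=[e,\{a_2,b_1\}]_{\qb}-[e,b_1]a_2-\qb\,a_2[e,b_1]\nonumber\\
&=[e,f]L_2^{-1}+k\br{L_2}\;=\;uL_2^{-1}+\br{L_1}.
\label{last}
\end{align}
Thus $\{a_1,b_1\}=\br{L_1}$ if and only if $u=0$.

\medskip
This completes the proof of Proposition~\ref{equiv}, and with it that of
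Proposition~\ref{main}. Observe that the condition $[2]\ne0$ was used only
in row~(c).

\section{The two presentations when $q$ is a primitive fourth root of
unity}

We now turn to the case left out of Proposition~\ref{main}. For
$1\le i\le n-2$, put $w_i=[e_{i+1},a_i]$. Elements of this kind are known
to occur as extra defining relations of Nichols algebras of Cartan type
when $q^2=-1$~\cite{Angiono}. We do not use that theory.

\begin{prop}\label{exc}
Let $q^2=-1$ and $n\ge3$.
\begin{enumerate}
\item[(i)] The formulae (\ref{def}) and (\ref{inv}) identify $P_q$ with
the quotient of $U_q$ by the relations $w_i=\omega(w_i)=0$
($1\le i\le n-2$).
\item[(ii)] In $U_q$ one has $w_{n-2}\ne0$. Hence the Chevalley relations
do not imply~(\ref{pre}).
\end{enumerate}
\end{prop}

For (i), add the relations $w_i=0$ to the Chevalley side and repeat the
induction. Only row (c) changes, and it suffices to show that $w_1=0$
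implies $S(e_2,e)=0$. Put $E=[e,e_2]_{\qb}$. By row (a),
$a_1=[E,a_3]_{\qb}$, so $\{a_1,b_3\}=L_3E$ by Proposition~\ref{cancel}
with $m=1$. Since $e_2$ commutes with $b_3$,
\[
\{w_1,b_3\}=[e_2,L_3E]=L_3(qe_2E-Ee_2)=-L_3S(e_2,e),
\]
as required.

For (ii) we use the standard construction of a Verma module. Let $\tilde U$
be the quotient of $F$ by~(\ref{CK}). We first check the familiar fact
that in $\tilde U$ the left side $s$ of each relation
(\ref{Serre})-(\ref{quartic}) supercommutes with every $f_j$. This is
clear if $e_j$ does not occur in $s$. It is also clear for $s=[e_i,e_l]$,
since then $k_i$ commutes with $e_l$ and $k_l$ with $e_i$. In the other
cases let $x=e_l$ and $y=e_i$ with $|i-l|=1$, and put $u=[x,y]_{\qb}$,
$v=\{u,y\}$. Then $s=[u,y]_q$ if $i<n$, and $s=[v,y]_q$ if $i=n$.

The supercommutator with $f_l$ replaces $x$ in $s$ by $\pm\br{k_l}$. The
result vanishes, because $[k_l,y]_{\qb}=[k_l^{-1},y]_q=0$ and the maps
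$[\,\cdot\,,y]_t$ commute with each other. For the supercommutator with
$f_i$ we use~(\ref{basic}). If $i<n$, then $[f_i,u]=-k_ix$ and
\[
[f_i,s]=-[k_ix,y]_q-[u,\br{k_i}]_q=-k_iu+k_iu=0 .
\]
If $i=n$, then $\{f_n,u\}=k_nx$, $[f_n,v]=[k_nx,y]+[\br{k_n},u]=k_nu$, and
\[
\{f_n,s\}=k_nuy+q\,yk_nu+[v,\br{k_n}]_q=k_nv-k_nv=0 .
\]

Now let $\tilde U$ act on the free algebra $T$ in $e_1,\ldots,e_n$. The
$e_i$ act by left multiplication, $k_i1=1$, $f_i1=0$, and the action of
$k_i$ and $f_i$ on longer words is defined recursively by (\ref{wt})
and~(\ref{CK}). By the fact just checked, the two-sided ideal $J$ of $T$
generated by the elements $s$ is a submodule. By its mirror image, the
elements $\omega(s)$ supercommute with all $e_j$. As they annihilate $1$,
they annihilate $T$. Hence $T/J$ is a $U_q$ module.

Since $[2]=0$, every word occurring in an element $s$ has two adjacent
letters whose indices are equal or differ by more than one. The same is
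then true of every word occurring in an element of $J$. But $w_{n-2}$
contains the word $e_{n-1}e_{n-2}e_{n-1}e_n$ with coefficient~1. Therefore
$w_{n-2}\cdot1\ne0$ in $T/J$, which proves~(ii).

Part (i) shows that every representation of~(\ref{pre}) is a
representation of $U_q$ also when $q^2=-1$. The exception therefore does
no harm to constructions that start from the pre-oscillator relations,
such as the root of unity Fock representations of Ref.~\cite{PV}.

\end{document}
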